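\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,bbm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\tr{\operatorname{Tr}}
\def\rank{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\1{\mathbbm{1}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\B{\mathbb{B}}
\def\KK{\mathcal{K}}
\def\HH{\mathscr{H}}
\def\eps{\varepsilon}

\begin{document}

\title[Rakhmanov's and Remling's theorems in arbitrary rank]
{An interferometric approach to \\ Rakhmanov's and Remling's theorems \\ in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
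The theorems of Rakhmanov and Remling describe how the absolutely continuous part of a measure on the unit circle constrains its Verblunsky coefficients at infinity. Their known versions for $d\times d$ matrix measures give information only where the weight $w$ has full rank. We solve the problem for weights of arbitrary, variable rank.

The expected answer, that right limits transmit $\rank w$ channels without reflection, is false. The correct law is an inequality: if $\sin^2\theta_j$ are the transmission probabilities of a right limit, then $\theta_1+\dots+\theta_d\ge\frac\pi2\rank w$ almost everywhere. There is no other constraint. For every rank function we construct a measure whose right limits are exactly the sequences satisfying this inequality. The construction places a given quantum walk inside a multi-pass interferometer.

As a consequence we obtain the sharp form of Rakhmanov's theorem, $\limsup_n\tr\arcsin|\alpha_n|\le\frac\pi2\int\dim\ker w\,dm$. The angle inequality also holds for block Jacobi matrices, and its integrated form becomes an exact formula for the total absolutely continuous multiplicity of an arbitrary unitary operator.
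\end{abstract}

\maketitle

\section{Introduction}
\label{sec:INTRO}

Three results have shaped our understanding of what an absolutely continuous component does to orthogonal polynomials on the unit circle (OPUC). All of them concern a measure $d\mu=w\,dm+d\mu_s$, where $m$ is the normalized Lebesgue measure, and none requires any regularity of the weight $w$.

\emph{Rakhmanov's theorem} \cite{Ra} states that the Verblunsky coefficients $\alpha_n$ tend to zero if $w>0$ almost everywhere.

\emph{Khrushchev theory} \cite{Kh01,Kh02} traces this and many other asymptotic results back to two Schur functions, the iterate $f_n$ and the inverse iterate $b_n$. They describe the coefficients to the right and to the left of the index $n$, and Khrushchev's formula identifies their product as the Schur function of $|\varphi_n|^2d\mu$, where $\varphi_n$ is the $n$-th orthonormal polynomial.

\emph{Remling's theorem} \cite{Re}, carried over to OPUC by Breuer, Ryckman and Zinchenko \cite{BRZ}, constrains the limits of these two factors: every limit point $(f,b)$ of $(f_n,b_n)$ satisfies $f=\overline{zb}$ almost everywhere on $\{w>0\}$. In the language of quantum walks (QWs), every configuration which reappears at infinity is reflectionless at the energies of the absolutely continuous spectrum. Rakhmanov's theorem is a special case.

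Damanik, Pushnitski and Simon \cite[Section 3.13]{DPS} asked for an extension of Khrushchev's methods to $d\times d$ matrix measures. The algebraic starting point was supplied by Cedzich, Gr\"unbaum, Vel\'azquez, Werner and Werner \cite{CGVWW}. They proved the matrix Khrushchev formula and recognized its factors as the first return generating functions of the two halves of a QW. The analytic question is which limits these factors can have.

Here the matrix case has a feature with no scalar counterpart. The weight has a rank, which is the multiplicity of the absolutely continuous spectrum, or the number of open channels of the walk. Intermediate ranks are common: they appear whenever the channels of a walk on a strip open at different energies, and in the prediction of processes with degenerate spectral density. However, the matrix Rakhmanov theorem of Van Assche \cite{VA} and its refinement in \cite[Section 7]{DKS} only see the set where $\det w>0$. The recent matrix versions of Remling's theorem, due to Acharya \cite{Ach} and to Carvalho and Freitas \cite{CF}, also assume full multiplicity. For ergodic operators the analogous question goes back to Kotani and Simon \cite{KS}, and forms of partial reflectionlessness have been established in that setting \cite{Xu,GJY}. This suggests that $r$ open channels should force $r$ reflectionless channels in every right limit.

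The main objective of this work is to settle the question for all ranks. The suggestion above turns out to be wrong. Write the transmission probabilities of a doubly infinite walk at $\zeta$ as $\sin^2\theta_1(\zeta),\dots,\sin^2\theta_d(\zeta)$, with $0\le\theta_j\le\pi/2$. We prove that this walk is a right limit for some measure with $\rank w=r$ \emph{if and only if}
\begin{equation} \label{eq:intro}
 \theta_1(\zeta)+\dots+\theta_d(\zeta)\ge\frac\pi2\,r(\zeta)
 \qquad\text{almost everywhere.}
\end{equation}
Moreover, a single measure has all these walks as right limits. Where $r=d$ all the angles must be $\pi/2$, which is Remling's theorem. Where $r<d$ none of them needs to be $\pi/2$, and the past of a right limit no longer determines its future. The ``if'' part seems to be new even for $d=1$, where the closest result we know is the approximation of reflectionless Jacobi matrices by periodic ones in \cite{PR}.

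The reason for \eqref{eq:intro} is interference. A half-silvered mirror reflects half of every wave, yet a Michelson interferometer with equal arms, built around that mirror, is transparent at all frequencies. The closed channels of a matrix measure can serve as the arms.

The paper is organized as follows. Section~\ref{sec:ANGLES} introduces the transmission angles and states the main result (Theorem~\ref{thm:MAIN}) and the sharp Rakhmanov theorem (Theorem~\ref{thm:RAKH}). The necessity of \eqref{eq:intro} is proved in Section~\ref{sec:NEC}. Section~\ref{sec:PC} explains the case of equality by path counting, and motivates the proof of sufficiency in Section~\ref{sec:SUF}. Section~\ref{sec:JAC} proves the necessity of the angle inequality for block Jacobi matrices; we do not treat the converse in that setting. Finally, Section~\ref{sec:GEN} extends Rakhmanov's theorem to arbitrary unitary operators.

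\section{Transmission angles and right limits}
\label{sec:ANGLES}

Let $\D$ and $\T$ be the unit disk and the unit circle, and let $\B$ be the set of $d\times d$ matrices of norm less than one. The symbol $\dag$ always denotes the pointwise adjoint, $|x|=(x^\dag x)^{1/2}$, and $s_1(x)\ge\dots\ge s_d(x)$ are the singular values of $x$. A Schur function is an analytic map $\D\to\overline\B$, identified with its boundary function. Unless stated otherwise, convergence of Schur functions is locally uniform in $\D$. We will often use that, if uniformly bounded harmonic functions converge pointwise in $\D$, then their boundary values converge $*$-weakly in $L^\infty(m)$.

We recall some basic facts from \cite[Sections 1.3 and 3]{DPS}. A matrix measure $d\mu=w\,dm+d\mu_s$ with $\mu(\T)=\1$ has a Schur function $f$, defined by
\[
 (\1+zf(z))(\1-zf(z))^{-1}=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
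\]
Taking real parts on $\T$ gives $\rank w=\rank(\1-f^\dag f)$ a.e. Non-trivial measures are in one-to-one correspondence with sequences $(\alpha_j)_{j\ge0}$ in $\B$. These are the Verblunsky coefficients of $\mu$, and also the Schur parameters of $f=f_0$:
\begin{equation} \label{eq:SA}
 f_j=\Lambda_{\alpha_j}[zf_{j+1}],
 \qquad
 \Lambda_\alpha[x]=\alpha+\rho^Rx(\1+\alpha^\dag x)^{-1}\rho^L,
\end{equation}
where $\rho^L=(\1-\alpha^\dag\alpha)^{1/2}$ and $\rho^R=(\1-\alpha\alpha^\dag)^{1/2}$. This form of the Schur algorithm also makes sense when $\|\alpha_j\|=1$. It assigns a Schur function to every sequence in $\overline\B$, and the $k$-th Taylor coefficient is a continuous function of $\alpha_0,\dots,\alpha_k$. Hence pointwise convergence of parameters implies convergence of Schur functions.

A \emph{right limit} of $\mu$ is a sequence $\beta=(\beta_j)_{j\in\Z}$ in $\overline\B$ such that $\alpha_{n+j}\to\beta_j$ for all $j$ when $n\to\infty$ along some subsequence. For any $\beta\in\overline\B^{\Z}$, let $f_\beta$ and $b_\beta$ be the Schur functions with parameters $(\beta_0,\beta_1,\dots)$ and $(-\beta_{-1}^\dag,-\beta_{-2}^\dag,\dots)$, and put $g_\beta=zb_\beta$. The pairs $(f_\beta,b_\beta)$ coming from right limits are the limit points of the two factors in Khrushchev's formula.

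The relevant invariants of such a pair come from the geometry of $\B$. A \emph{M\"obius map} is a map $M[x]=(Ax+B)(Cx+D)^{-1}$ with $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in U(d,d)$. These maps form a group of analytic automorphisms of $\B$ which extend to homeomorphisms of $\overline\B$. The group contains $\Lambda_\alpha$ for $\alpha\in\B$, and $x\mapsto u_1xu_2$ for unitary $u_1,u_2$. The definition of $U(d,d)$ gives
\begin{equation} \label{eq:MOB}
 \1-M[y]^\dag M[x]=\big((Cy+D)^\dag\big)^{-1}(\1-y^\dag x)(Cx+D)^{-1}.
\end{equation}
We call $x,y\in\overline\B$ \emph{transversal} if $\det(\1-y^\dag x)\ne0$. In that case we set
\[
 \tau(x,y)=(\1-x^\dag x)^{1/2}(\1-y^\dag x)^{-1}(\1-y^\dag y)^{1/2}.
\]
We write $\kappa(F)=(F-\1)(F+\1)^{-1}$ for the Cayley transform of a matrix with $\re F\ge0$.

\begin{lem} \label{lem:TAU}
\leavevmode
\begin{enumerate}
\item The singular values of $\tau(x,y)$ lie in $[0,1]$ and are M\"obius invariant.
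\item If $x,y\in\B$ and these singular values are $\sin\theta_j$, $0\le\theta_j\le\pi/2$, then some M\"obius map sends $(x,y)$ to $(\diag(\cos\theta_j),0)$.
\item If $\re F,\re G\ge0$ and $F+G$ is invertible, then $\tau(\kappa(F),\kappa(G)^\dag)$ has the same singular values as $2(\re F)^{1/2}(F+G)^{-1}(\re G)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:MOB} and polar decomposition, $(\1-M[x]^\dag M[x])^{1/2}$ equals $(\1-x^\dag x)^{1/2}(Cx+D)^{-1}$ up to a unitary left factor. Using this, its adjoint for $y$, and \eqref{eq:MOB}, we see that $\tau(M[x],M[y])$ and $\tau(x,y)$ differ by unitary factors. If $x,y\in\B$, we can move $y$ to $0$ and then make $x$ diagonal and non-negative, so that $\tau=(\1-x^2)^{1/2}$. This gives (2), and (1) follows by continuity. Part (3) follows in the same way from
\[
 \1-\kappa(G)\kappa(F)=2(G+\1)^{-1}(F+G)(F+\1)^{-1},
\]
used also for the pairs $(F,F^\dag)$ and $(G^\dag,G)$ in place of $(F,G)$.
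\end{proof}

\begin{defn}
The \emph{angles} of a transversal pair are $\theta_j(x,y)=\arcsin s_j(\tau(x,y))$, and their sum is denoted by $\vartheta(x,y)$. The \emph{transmission angles} of $\beta\in\overline\B^{\Z}$ at $\zeta\in\T$ are the angles of $(f_\beta(\zeta),g_\beta(\zeta)^\dag)$. Their sum is
\[
 \vartheta_\beta=\tr\arcsin\big|(\1-f_\beta^\dag f_\beta)^{1/2}(\1-zb_\beta f_\beta)^{-1}(\1-b_\beta b_\beta^\dag)^{1/2}\big|.
\]
\end{defn}

The angles are continuous on the set of transversal pairs. The function $\vartheta_\beta$ is defined a.e., because $\det(\1-zb_\beta f_\beta)$ is a bounded analytic function equal to $1$ at the origin. Its middle factor is the geometric series of Khrushchev's product, which sums the bounces between the two halves of the walk. The outer factors are the amplitudes for arriving from $-\infty$ and escaping to $+\infty$. By Lemma~\ref{lem:TAU}, $\vartheta(x,y)=d\pi/2$ exactly when $x=y\in\B$. Thus the maximal value of $\vartheta_\beta$ corresponds to the reflectionless condition $f_\beta=g_\beta^\dag$.

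\begin{ex} \label{ex:ONE}
If $\beta_0=\alpha$ and $\beta_j=0$ for $j\ne0$, then $f_\beta=\alpha$ and $g_\beta=0$. The transmission angles are the numbers $\arccos s_j(\alpha)$, and $\vartheta_\beta=d\pi/2-\tr\arcsin|\alpha|$.
\hfill$\scriptstyle\blacksquare$
\end{ex}

\begin{ex} \label{ex:EXT}
For every measurable $r\colon\T\to\{0,\dots,d\}$ there is a sequence $\beta$ with
\[
 \vartheta_\beta=\frac\pi2\,r \;\text{ a.e.},
 \qquad
 \tr\arcsin|\beta_0|=\frac\pi2\int(d-r)\,dm.
\]
Taking a direct sum over the sets $\{r\ge j\}$, it suffices to treat $d=1$ and $r=1_E$. If $m(E)=0$, use Example~\ref{ex:ONE} with $\alpha=1$. Otherwise let $F$ be a zero-free analytic function whose argument is the Poisson integral of $\frac\pi2 1_{\T\setminus E}$, and let $x=\kappa(F)$. Choose a M\"obius map with $M[\overline{x(0)}]=0$. Then $M[x]$ and $\overline{M[\overline x]}$ are scalar Schur functions, the second one vanishing at the origin. So they are $f_\beta$ and $g_\beta$ for some $\beta$. Lemma~\ref{lem:TAU} gives $\vartheta(f_\beta,\overline{g_\beta})=\pi/2-\arg F$ in $\D$, and it remains to evaluate this on $\T$ and at the origin.
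\hfill$\scriptstyle\blacksquare$
\end{ex}

We can now state the main result.

\begin{thm} \label{thm:MAIN}
{\bf\small [Characterization of right limits in arbitrary rank]}
\newline
Let $r\colon\T\to\{0,\dots,d\}$ be measurable, and let
\[
 \KK_r=\Big\{\beta\in\overline\B^{\Z} : \vartheta_\beta\ge\frac\pi2\,r \text{ a.e.}\Big\}.
\]
\begin{enumerate}
\item If $\mu$ is a non-trivial matrix measure with $\rank w\ge r$ a.e., then all its right limits belong to $\KK_r$.
\item There is a non-trivial matrix measure with $\rank w=r$ a.e. whose set of right limits is exactly $\KK_r$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm:RAKH}
{\bf\small [Rakhmanov's theorem in arbitrary rank]}
\newline
The Verblunsky coefficients of any non-trivial matrix measure satisfy
\begin{equation} \label{eq:RAKH}
 \limsup_{n\to\infty}\,\tr\arcsin|\alpha_n|\le\frac\pi2\int\dim\ker w\,dm.
\end{equation}
For every $r$, equality holds for the measure of Theorem~\ref{thm:MAIN}{\rm(2)}. If $r$ is constant, the limit points of its Verblunsky coefficients are all the contractions $\alpha$ with $\tr\arcsin|\alpha|\le\frac\pi2(d-r)$.
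\end{thm}

\begin{rem}
Let $r$ be constant with $0<r<d$. Example~\ref{ex:ONE} with $\alpha=\cos(\frac{r\pi}{2d})\1$ gives a right limit for which $f_\beta-g_\beta^\dag$ is invertible everywhere. So not even one channel is reflectionless, at any energy. All smaller multiples of $\1$ give right limits as well, and these sequences agree at every index but one. Hence the oracle theorem of \cite{Re,CF}, which predicts a coefficient from the preceding ones, fails in every intermediate rank.
\end{rem}

\begin{rem}
By the matrix Khrushchev formula \cite{CGVWW}, the measure $\varphi_n^L\,d\mu\,(\varphi_n^L)^\dag$ has Schur function $b_nf_n$, where $\varphi_n^L$ are the left orthonormal polynomials. Therefore a measure is a $*$-weak limit point of such a sequence, for some $\mu$ with $\rank w=r$, if and only if its Schur function is $b_\beta f_\beta$ for some $\beta\in\KK_r$.
\end{rem}

\section{Remling's theorem in arbitrary rank}
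\label{sec:NEC}

Boundary values of Schur functions converge only weakly, so we cannot pass to the limit in the angles themselves. As in the value distribution method of Breimesser and Pearson \cite{BP} used in \cite{Re}, we will work with bounded harmonic functions instead. For a transversal pair $(x,y)$ and $v\in\B$ put
\[
 \omega(x,y)=\im\tr\log(\1-y^\dag x),
 \qquad
 \Delta(x,y,v)=\omega(x,y)+\omega(y,v)+\omega(v,x),
\]
with the principal logarithm. The function $\omega$ is continuous, antisymmetric and bounded by $d\pi/2$. Up to normalization, $\Delta$ is the symplectic area of the geodesic triangle with vertices $x,y,v$, and its invariance is classical \cite{DT,CO}. What matters here is that it detects the sum of the angles.

\begin{lem} \label{lem:AREA}
$\Delta$ is M\"obius invariant, and $\displaystyle\sup_{v\in\B}\Delta(x,y,v)\ge\frac{d\pi}2-\vartheta(x,y)$.
\end{lem}

\begin{proof}
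Let $\nu(x)$ be a continuous argument of $\det(Cx+D)$ on $\B$. For $x,y\in\B$,
\[
 \omega(M[x],M[y])-\omega(x,y)=\nu(y)-\nu(x).
\]
Indeed, both sides are continuous, agree modulo $2\pi$ by \eqref{eq:MOB}, and vanish for $x=y$. This gives the invariance of $\Delta$ on $\B^3$, and in general by continuity.

For $x,y\in\B$ we may thus assume $x=\diag(\cos\theta_j)$ and $y=0$. For diagonal $v$ we get $\Delta=\sum_j\arg(1-v_j\cos\theta_j)$, whose supremum is $\sum_j(\pi/2-\theta_j)$. For a general transversal pair, apply this to $(sx,sy)$ and let $s\uparrow1$, using
\[
 \Delta(x,y,sv)=\Delta(sx,sy,v)+\omega(x,y)-\omega(sx,sy). \qedhere
\]
\end{proof}

The rank of the weight will be detected by
\[
 R_\eta(x,y)=d\arg(1-\eta)-\omega(\eta x,y),
 \qquad \eta\in\D,\quad x,y\in\overline\B.
\]
From now on, $\eta\to1$ means that $\eta$ tends to $1$ inside $\D$ with $\arg(1-\eta)\to\pi/2$.

\begin{lem} \label{lem:RANK}
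\leavevmode
\begin{enumerate}
\item If $x\in\B$ and $y\in\overline\B$, then $\omega(x,y)\le d\pi/2-R_\eta(x,y)$.
\item If $v_n\to f$ are Schur functions, then $R_\eta(v_n,f)\to R_\eta(f,f)$ $*$-weakly in $L^\infty(m)$.
\item For $x\in\overline\B$, $R_\eta(x,x)\to\frac\pi2\rank(\1-x^\dag x)$ boundedly as $\eta\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda,\eta\in\D$, the number
\[
 \frac{1-\eta\lambda}{(1-\lambda)(1-\eta)}=\frac12\Big(\frac{1+\lambda}{1-\lambda}+\frac{1+\eta}{1-\eta}\Big)
\]
has positive real part. By continuity from $\lambda=\eta=0$, it follows that $\arg(1-\lambda)+\arg(1-\eta)-\arg(1-\eta\lambda)<\pi/2$. Summing over the eigenvalues of $y^\dag x$ gives (1).

For (2), use the uniformly convergent series $\omega(\eta v_n,f)=-\im\sum_{k\ge1}\eta^k\tr(f^\dag v_n)^k/k$. Each term is a polynomial in the entries of $v_n$ with fixed coefficients in $L^\infty(m)$. Any monomial in these entries is a bounded analytic function which converges in $\D$, hence $*$-weakly on $\T$.

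Finally, $R_\eta(x,x)=\sum_j[\arg(1-\eta)-\arg(1-\eta s_j(x)^2)]$. The terms with $s_j(x)=1$ vanish, and the others tend to $\pi/2$.
\end{proof}

These two lemmas yield an abstract form of the angle inequality.

\begin{thm} \label{thm:ABS}
{\bf\small [Angle inequality for Schur functions]}
\newline
Let $f,f_n,g_n$ be Schur functions and let $M_n(\zeta)$ be M\"obius maps, defined for a.e. $\zeta\in\T$. Assume that:
\begin{itemize}
\item[(a)] $M_n[f_n]=f$ and $M_n[g_n^\dag]=0$ a.e. on $\T$.
\item[(b)] For each $v\in\B$, $M_n[v]$ is the boundary function of a Schur function $v_n$, and $v_n\to f$.
\item[(c)] $f_n\to f_\infty$ and $g_n\to g_\infty$, with $g_\infty(0)\in\B$.
\end{itemize}
Then $\vartheta(f_\infty,g_\infty^\dag)\ge\frac\pi2\,r$ a.e. on $\T$, where $r=\rank(\1-f^\dag f)$. Moreover,
\begin{equation} \label{eq:CENTER}
 \vartheta(f_\infty(0),g_\infty(0)^\dag)\ge\frac\pi2\int r\,dm.
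\end{equation}
\end{thm}

\begin{proof}
By (a), (c) and the maximum principle, $g_n$ maps $\D$ into $\B$ for all $n\le\infty$. Thus $\det(\1-g_nf_n)$ does not vanish in $\D$, and $(f_n,g_n^\dag)$ is transversal a.e. on $\T$. Fix $v\in\B$. The functions
\[
 h_n=\Delta(f_n,g_n^\dag,v)
 =\im\tr\big[\log(\1-g_nf_n)-\log(\1-g_nv)-\log(\1-v^\dag f_n)\big]
\]
are harmonic and uniformly bounded in $\D$, and their boundary values are given by the same formula. By (c), $h_n\to h_\infty$ in $\D$, hence $*$-weakly on $\T$.

On the other hand, (a), the invariance of $\Delta$ and Lemma~\ref{lem:RANK}(1) give
\[
 h_n=\Delta(f,0,v_n)=\omega(v_n,f)\le\frac{d\pi}2-R_\eta(v_n,f)
 \qquad\text{a.e. on }\T.
\]
Let $n\to\infty$ and then $\eta\to1$ along a sequence. By (b) and Lemma~\ref{lem:RANK},
\begin{equation} \label{eq:HINF}
 \Delta(f_\infty,g_\infty^\dag,v)\le\frac\pi2(d-r)\qquad\text{a.e. on }\T.
\end{equation}
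Outside a single null set this holds for a countable dense set of $v$, and thus for all $v\in\B$. Lemma~\ref{lem:AREA} now gives the first claim. Integrating \eqref{eq:HINF} yields $\Delta(f_\infty(0),g_\infty(0)^\dag,v)\le\frac\pi2\int(d-r)\,dm$ for all $v$, and the same lemma gives \eqref{eq:CENTER}.
\end{proof}

To apply this result we need the scattering data of a finite piece of the walk. A \emph{word} is a finite sequence $\gamma=(\gamma_0,\dots,\gamma_{n-1})$ in $\B$. Juxtaposition denotes concatenation, $0^k$ is the word of $k$ zeros, and $\gamma^\vee=(-\gamma_{n-1}^\dag,\dots,-\gamma_0^\dag)$. The transfer matrix of $\gamma$ is
\[
 \begin{pmatrix}A&B\\C&D\end{pmatrix}=T(\gamma_0)\cdots T(\gamma_{n-1}),
 \qquad
 T(\alpha)=\begin{pmatrix}z(\rho^R)^{-1}&(\rho^R)^{-1}\alpha\\ z(\rho^L)^{-1}\alpha^\dag&(\rho^L)^{-1}\end{pmatrix}.
\]
It lies in $U(d,d)$ for $z\in\T$. Its linear fractional action $M_\gamma=M_\gamma(z)$ is the composition of the maps $x\mapsto\Lambda_{\gamma_j}[zx]$. The two reflection coefficients and the transmission coefficient of $\gamma$ are
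\[
 a_\gamma=BD^{-1}=M_\gamma[0],\qquad g_\gamma=-D^{-1}C,\qquad c_\gamma=D^{-1}.
\]
Appending a letter $\alpha$ changes $D$ into $D(\1-g_\gamma\alpha)(\rho^L)^{-1}$ and $g_\gamma$ into $z\Lambda_{-\alpha^\dag}[g_\gamma]$. By induction, $D$ is invertible on $\overline\D$ and $g_\gamma=za_{\gamma^\vee}$. The function $a_\gamma$ has Schur parameters $(\gamma_0,\dots,\gamma_{n-1},0,0,\dots)$ and maps $\overline\D$ into $\B$. The relations of $U(d,d)$ give, on $\T$,
\begin{equation} \label{eq:UNIT}
 c_\gamma^\dag c_\gamma=\1-a_\gamma^\dag a_\gamma,\qquad M_\gamma[g_\gamma^\dag]=0,
\end{equation}
and multiplying transfer matrices gives
\begin{equation} \label{eq:CONC}
 a_{\gamma\delta}=M_\gamma[a_\delta],\qquad c_{\gamma\delta}=c_\delta(\1-g_\gamma a_\delta)^{-1}c_\gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}{\rm(1)} and of \eqref{eq:RAKH}]
Let $\beta$ be a right limit and let $n$ run over the corresponding subsequence. Take the Schur iterates $f_n$, together with $M_n=M_\gamma$ and $g_n=g_\gamma$ for $\gamma=(\alpha_0,\dots,\alpha_{n-1})$. Condition (a) of Theorem~\ref{thm:ABS} follows from \eqref{eq:SA} and \eqref{eq:UNIT}. Condition (b) holds because $M_n[v]$ has parameters $(\alpha_0,\dots,\alpha_{n-1},v,0,\dots)$. Condition (c) holds with $f_\infty=f_\beta$ and $g_\infty=g_\beta$. Hence $\vartheta_\beta\ge\frac\pi2\rank w$ a.e.

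Since $g_\beta(0)=0$, \eqref{eq:CENTER} reads $\tr\arcsin|\beta_0|\le\frac\pi2\int\dim\ker w\,dm$. By compactness, every limit point of $(\alpha_n)$ is $\beta_0$ for some right limit, which proves \eqref{eq:RAKH}.
\end{proof}

\section{The angle inequality via path counting}
\label{sec:PC}

The preceding proof does not show why angles, rather than probabilities, should be added. Path counting in the style of \cite{CGVWW} does. This section is an illustration and is not used in later proofs.

Expanding \eqref{eq:SA} expresses a Schur function as a sum over returning paths with the following rules. A walker who meets the coefficient $\alpha$ from the left is reflected with amplitude $\alpha$ and transmitted with amplitude $\rho^L$. From the right these amplitudes are $-\alpha^\dag$ and $\rho^R$. Each step to the left carries a factor $z$.

\begin{ex}
Choose positive angles with $\theta_1+\dots+\theta_d=\pi/2$, and let $t_k=\theta_1+\dots+\theta_k$. Let $S$ be the shift on $\C^d$, so that $Se_k=e_{k+1}$ and $Se_d=0$. Consider the coefficients
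\[
 \underbrace{-S^\dag}_{\text{left mirror}},\quad
 \underbrace{0,\dots,0}_{L-1},\quad
 \underbrace{\diag(\cos\theta_j)}_{\text{beam splitter}},\quad
 \underbrace{0,\dots,0}_{L-1},\quad
 \underbrace{-S}_{\text{right mirror}}.
\]
A walker arriving from the left in the state $e_1$ crosses the left mirror, since $S^\dag e_1=0$. From the inside, the mirrors send $e_k$ back as $e_{k+1}$ and $-e_{k+1}$ respectively for $k<d$, and they let $e_d$ out. Both arms contribute the same factor $z^L$, so the two partial waves always return to the beam splitter together.

Suppose that, up to a common power of $z$, the waves arriving for the $k$-th visit are $\cos t_{k-1}\,e_k$ from the left and $-\sin t_{k-1}\,e_k$ from the right. This is true for $k=1$, with $t_0=0$. The outgoing amplitudes are then
\[
\begin{aligned}
 &\text{to the left:} && \cos\theta_k\cos t_{k-1}-\sin\theta_k\sin t_{k-1}=\cos t_k,\\
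 &\text{to the right:} && \sin\theta_k\cos t_{k-1}+\cos\theta_k\sin t_{k-1}=\sin t_k,
\end{aligned}
\]
so the same description holds at the next visit. Since $t_d=\pi/2$, the paths which exit to the left cancel. The walker leaves to the right in the state $e_d$, for every $z$ and every $L$.

This device can be followed by a second one with the basis in reverse order, then by a third, and so on, with lengths $L\to\infty$. The resulting Schur function satisfies $fe_1=0$, so one channel is open at all energies. Yet an isolated beam splitter is a right limit.
\hfill$\scriptstyle\blacksquare$
\end{ex}

For $d=2$ and $\theta_1=\theta_2=\pi/4$ this is Michelson's interferometer. For large $d$ it accumulates many small rotations, as in interaction-free measurement \cite{Kw}. With $\theta_j=\pi/2d$, the sum of the transmission probabilities of the beam splitter is less than $\pi^2/4d$, while the sum of its angles remains $\pi/2$.

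The mirrors in this example have norm one, and the angles do not depend on the energy. To prove Theorem~\ref{thm:MAIN}(2) we need mirrors made of strict contractions and tuned to a different scatterer at each energy.

\section{Matrix measures from interferometers}
\label{sec:SUF}

Fix a measurable function $r\colon\T\to\{0,\dots,d\}$. We will replace a sequence $\beta\in\KK_r$ by a word, surround this word by mirrors which make $r$ channels almost transparent, and connect infinitely many such devices.

The transmission angles of a word are $\theta_j^\gamma=\arcsin s_j(c_\gamma)=\theta_j(a_\gamma,0)$, regarded as functions on $\T$, and $\vartheta^\gamma$ is their sum. By \eqref{eq:UNIT}, \eqref{eq:CONC} and M\"obius invariance, they can be computed at any cut:
\begin{equation} \label{eq:CUT}
 \theta_j^{\gamma\delta}=\theta_j(a_\delta,g_\gamma^\dag).
\end{equation}

\begin{lem} \label{lem:APPROX}
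\leavevmode
\begin{enumerate}
\item If $h$ is analytic near $\overline\D$ and maps $\overline\D$ into $\B$, then $h$ is a uniform limit on $\T$ of functions $a_\gamma$.
\item Let $h$ be the Schur function of a sequence $(\beta_j)_{j\ge0}$ in $\overline\B$. There are words $\gamma^k$, with lengths tending to infinity, such that $\gamma^k_j\to\beta_j$ for each $j$ and $a_{\gamma^k}\to h$ in measure on $\T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The measure of $h$ is $w\,dm$, with $w$ smooth and positive definite. Approximate $w^{-1}$ by its Fourier sums and normalize by a constant congruence. This gives weights $w_k\to w$ in $C^1(\T)$ such that $\int w_k\,dm=\1$ and $w_k^{-1}$ is a positive definite trigonometric polynomial. Their Carath\'eodory functions, and hence their Schur functions, converge uniformly on $\T$.

These are Bernstein--Szeg\H{o} weights, so their Schur functions have the form $a_\gamma$. Indeed, the matrix Fej\'er--Riesz theorem gives $w_k^{-1}=pp^\dag$, with $p$ a polynomial invertible on $\overline\D$. Then $\int\bar z^jw_kp\,dm=0$ for $j\ge1$. For all $n\ge\deg p$, the $n$-th reversed orthogonal polynomial is therefore $p$ times a constant matrix, which forces $\alpha_n=0$.

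(2) Let $h_j$ have parameters $(\beta_j,\beta_{j+1},\dots)$, and fix $N$. Applying (1) to $sh_N(sz)$ with $s\uparrow1$, we find words $\delta^k$ with $a_{\delta^k}\to h_N$ a.e. Put $\gamma^k=(s_k\beta_0,\dots,s_k\beta_{N-1})\delta^k$, with $s_k\uparrow1$. The bounded analytic functions $\det(\1+z\beta_j^\dag h_{j+1})$ are non-zero a.e. on $\T$. So we can pass to the limit in each of the $N$ steps \eqref{eq:SA}, and $a_{\gamma^k}\to h$ a.e. A diagonal choice as $N\to\infty$ ends the proof.
\end{proof}

A \emph{channel field} is a measurable function $P$ on $\T$ such that $P(\zeta)$ is an orthogonal projection of rank $r(\zeta)$ in $\C^d$. Write $P^\perp=\1-P$ and $\|X\|_2^2=\int\tr X^\dag X\,dm$. The \emph{loss} of a word between two channel fields is the number $\ell(\gamma;P,Q)\ge0$ given by
\begin{equation} \label{eq:LOSS}
 \ell(\gamma;P,Q)^2=\|P\|_2^2-\|Qc_\gamma P\|_2^2=\|a_\gamma P\|_2^2+\|Q^\perp c_\gamma P\|_2^2.
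\end{equation}
Losses are subadditive for words placed far apart.

\begin{lem} \label{lem:TRI}
For any words $\gamma,\delta$ and channel fields $P,Q,Q'$,
\[
 \limsup_{k\to\infty}\ell(\gamma0^k\delta;P,Q')\le\ell(\gamma;P,Q)+\ell(\delta;Q,Q').
\]
\end{lem}

\begin{proof}
By \eqref{eq:CONC}, $c_{\gamma0^k\delta}=c_\delta(\1-z^kg_\gamma a_\delta)^{-1}c_\gamma$, which tends to $c_\delta c_\gamma$ weakly in $L^2$. Let $Z=(\1-c_\delta^\dag Q'c_\delta)^{1/2}$. By weak lower semicontinuity of the norm, the square of the left-hand side is at most
\[
 \|P\|_2^2-\|Q'c_\delta c_\gamma P\|_2^2=\|a_\gamma P\|_2^2+\|Zc_\gamma P\|_2^2.
\]
Now $\|Zc_\gamma P\|_2\le\|Q^\perp c_\gamma P\|_2+\|ZQ\|_2$ and $\|ZQ\|_2=\ell(\delta;Q,Q')$. The claim follows from \eqref{eq:LOSS} and the triangle inequality in the plane.
\end{proof}

Next we show that the output of one device can be steered into the input of another.

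\begin{lem} \label{lem:STEER}
For any channel fields $P,Q$, we have $\inf_\gamma\ell(\gamma;P,Q)=0$.
\end{lem}

\begin{proof}
The relation $\inf_\gamma\ell(\gamma;P,Q)=0$ is transitive by Lemma~\ref{lem:TRI}. By \eqref{eq:LOSS}, it is preserved under $L^2$ limits in $Q$. We can write $Q=WPW^\dag$ with $W$ measurable and unitary. Such a $W$ is a uniform limit of unitary functions with finitely many values. Each of these is a finite product of functions which equal a constant unitary on one set and $\1$ elsewhere. Hence we may assume that $W=\diag(e^{i\phi_j})$ in a fixed orthonormal basis, with $\phi_j$ real and measurable.

We first note a scalar fact. Let $u$ be an outer function with $u(0)>0$, such that $|u|$ is continuous on $\T$ and $0<|u|\le1$. Then $u$ is a limit in measure of functions $c_\gamma$ of scalar words. Indeed, by the Fej\'er--Riesz theorem $1-|u|^2$ is a uniform limit of functions $|h|^2$, with $h$ a polynomial and $\|h\|_\infty<1$. By Lemma~\ref{lem:APPROX}(1) and \eqref{eq:UNIT}, there are words with $|c_\gamma|\to|u|$ uniformly. Since $c_\gamma$ is outer and $c_\gamma(0)>0$, it follows that $\log c_\gamma\to\log u$ in $H^2$.

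On a proper closed arc of $\T$, every continuous function is a uniform limit of polynomials vanishing at the origin. So there are polynomials $p_{j,k}$ with $p_{j,k}(0)=0$ and $p_{j,k}\to i\phi_j$ in measure as $k\to\infty$. Let $o_k$ be the outer function with $o_k(0)>0$ and $|o_k|=\min_j|e^{-p_{j,k}}|$ on $\T$. Then $|o_k|\to1$ in measure, and the scalar fact applies to each $o_ke^{p_{j,k}}$.

Pad the resulting scalar words with zeros to a common length and take their direct sum in the chosen basis. This gives words $\gamma^k$ with $c_{\gamma^k}-o_kW\to0$ in measure. By bounded convergence, $\|Qc_{\gamma^k}P\|_2\to\|P\|_2$.
\end{proof}

The next lemma designs the mirrors for a single energy. Its variable $u$ plays the role of the arm delay $z^L$ in Section~\ref{sec:PC}.

\begin{lem} \label{lem:DISC}
Let $x,y\in\B$, $1\le k\le d$ and $\eps>0$, with $\vartheta(x,y)>k\pi/2-\eps$. There are functions $X,Y$, analytic near $\overline\D$ and mapping $\overline\D$ into $\B$, such that $X(0)=x$, $Y(0)=y^\dag$ and
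\[
 \theta_k(X(u),Y(u)^\dag)>\frac\pi2-\eps\qquad\text{for all }u\in\T.
\]
\end{lem}

\begin{proof}
A matrix with $\re N>0$ can be written as $N=Z^\dag\diag(e^{i\psi_j})Z$, with $Z$ invertible and $|\psi_j|<\pi/2$. Its \emph{phases} $\psi_j$ are the roots of $\det\im(e^{-i\psi}N)$ in $(-\pi/2,\pi/2)$. By Lemma~\ref{lem:TAU}(3), the angles of $(\kappa(N),\kappa(N)^\dag)$ are the numbers $\pi/2-|\psi_j|$.

Let $\phi_j=\pi/2-\theta_j(x,y)\in[0,\pi/2)$, and fix $\lambda$ with $\max_j\phi_j<\lambda<\pi/2$. We construct an upper triangular matrix $N$, with $\re N>0$ and diagonal entries $e^{i\phi_j}$, such that
\begin{equation} \label{eq:PHASES}
 \psi_j\in[0,\lambda],\qquad \sum_j\psi_j=\sum_j\phi_j,\qquad
 \text{at most one $\psi_j$ lies in }(0,\lambda).
\end{equation}
Relations of this kind between eigenvalues and phases go back to Horn and Steinberg \cite{HS}; we give a direct construction.

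For $p,q\in[0,\lambda]$, let $p'=\min(\lambda,p+q)$ and $q'=p+q-p'$. Both lie in $[0,\lambda]$, and either $p'=\lambda$ or $q'=0$. Consider
\begin{equation} \label{eq:TWO}
 N_{p,q}=\begin{pmatrix}e^{ip}&2s\\0&e^{iq}\end{pmatrix},
 \qquad s=\sqrt{\sin(p'-p)\sin(p'-q)}.
\end{equation}
Since $p'<\pi/2$, we have $s^2<\cos p\cos q$, so $\re N_{p,q}>0$. The function
\[
 \det\im(e^{-i\psi}N_{p,q})=\sin(p-\psi)\sin(q-\psi)-s^2
\]
vanishes at $p'$ and $q'$, so these are the phases of $N_{p,q}$. (If $p'=q'$, then $N_{p,q}=e^{ip'}\1$.)

Suppose that $Z^\dag\diag(e^{i\psi_1},\dots,e^{i\psi_l})Z$ has the required properties for $\phi_1,\dots,\phi_l$, which is trivial for $l=1$. Order its phases so that $\psi_1,\dots,\psi_{l-1}\in\{0,\lambda\}$. Then
\[
 (Z\oplus1)^\dag\big(\diag(e^{i\psi_1},\dots,e^{i\psi_{l-1}})\oplus N_{\psi_l,\phi_{l+1}}\big)(Z\oplus1)
\]
has the previous matrix as its upper left block and $(0,\dots,0,e^{i\phi_{l+1}})$ as its last row. So it has the required properties for $\phi_1,\dots,\phi_{l+1}$. This completes the construction of $N$.

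Let $N(u)$ be the upper triangular matrix polynomial with entries $N_{ij}u^{j-i}$. For $u\in\T$ it is unitarily equivalent to $N$. Hence $\re N(u)>0$ on $\overline\D$, and $\xi(u)=\kappa(N(u))$ maps $\overline\D$ into $\B$. Since $N(0)=\diag(e^{i\phi_j})$, the pair $(\xi(0),\xi(0)^\dag)$ has the same angles as $(x,y)$. By Lemma~\ref{lem:TAU}(2), some M\"obius map $M$ sends the first pair to the second. Both $X=M[\xi]$ and $Y=M[\xi^\dag]^\dag$ are analytic, and they have the required values at the origin.

For $u\in\T$, the angles $\theta_1'\ge\dots\ge\theta_d'$ of $(X(u),Y(u)^\dag)$ are the numbers $\pi/2-\psi_j$. By \eqref{eq:PHASES}, their sum is $\vartheta(x,y)$, and either $\theta_k'=\pi/2$ or $\theta_j'=\pi/2-\lambda$ for all $j>k$. In the second case,
\[
 \theta_k'\ge\vartheta(x,y)-(k-1)\frac\pi2-d\Big(\frac\pi2-\lambda\Big),
\]
which exceeds $\pi/2-\eps$ if $\lambda$ is close enough to $\pi/2$.
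\end{proof}

Mirrors designed for different energies are combined by substituting a high power of $z$ for $u$. This is a familiar device in the theory of analytic discs \cite{Po}.

\begin{lem} \label{lem:INTERF}
Let $\gamma$ be a word with $\vartheta^\gamma>\frac\pi2r-\eps$ outside a set of measure less than $\eps$, where $0<\eps<1$. There are words $\delta,\delta'$ and channel fields $P',Q'$ such that
\[
 \ell(\delta\gamma\delta';P',Q')^2\le2d\eps.
\]
\end{lem}

\begin{proof}
Let $\zeta_0$ be a point where the assumed inequality holds and $k=r(\zeta_0)\ge1$. Apply Lemma~\ref{lem:DISC} to $(a_\gamma(\zeta_0),0)$, and put $H=M_\gamma(\zeta_0)^{-1}[X]$ and $G=Y$. These functions vanish at the origin, map $\overline\D$ into $\B$, and satisfy
\begin{equation} \label{eq:OPEN}
 \theta_k\big(M_\gamma(\zeta)[H(u)],G(u)^\dag\big)>\frac\pi2-\eps,\qquad u\in\T,
\end{equation}
for $\zeta=\zeta_0$. By compactness, all this remains true for $\zeta$ in an arc around $\zeta_0$, with $H,G$ replaced by Taylor polynomials of high degree.

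By inner regularity and compactness, we obtain finitely many disjoint compact sets $E_i\subset\T$ with the following properties. Their union $E$ satisfies $m(\T\setminus E)<\eps$. On $E_i$ the function $r$ is a constant $k_i$, and \eqref{eq:OPEN} holds with $k=k_i$ for a single pair of such polynomials $H_i,G_i$. If $k_i=0$ there is no condition, and we take $H_i=G_i=0$.

Choose continuous functions $\chi_i\colon\T\to[0,1]$ with disjoint supports and $\chi_i=1$ on $E_i$. Approximate them uniformly by trigonometric polynomials $q_i$, and take $L$ larger than all their degrees. Then
\[
 \tilde H(z)=\sum_iq_i(z)H_i(z^L),\qquad \tilde G(z)=\sum_iq_i(z)G_i(z^L)
\]
are polynomials in $z$ which vanish at the origin. On $\T$, replacing $q_i$ by $\chi_i$ changes them by at most $\sum_i\|q_i-\chi_i\|_\infty$, whatever $L$ is. If this number is small enough, $\tilde H$ and $\tilde G$ map $\T$, and hence $\overline\D$, into $\B$, and
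\[
 \theta_j\big(M_\gamma[\tilde H],\tilde G^\dag\big)>\frac\pi2-\eps
 \qquad\text{on $E_i$, for } j\le k_i.
\]
By Lemma~\ref{lem:APPROX}(1), there are words with $a_{\delta'}$ uniformly close to $\tilde H$ and $g_\delta=za_{\delta^\vee}$ uniformly close to $\tilde G$. If they are close enough, \eqref{eq:CUT} and compactness give $s_j(c_{\delta\gamma\delta'})>\cos\eps$ on $E$ for $j\le r$.

Let $P'$ project onto a measurable choice of the first $r$ right singular vectors of $c_{\delta\gamma\delta'}$, and let $Q'$ project onto their image. The squared loss is at most $d\sin^2\eps+d\eps\le2d\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}{\rm(2)}]
Fix a channel field $P$.

\noindent{\it One device.}
Let $\beta\in\KK_r$, and apply Lemma~\ref{lem:APPROX}(2) to both halves of $\beta$. We obtain a sequence of words $\gamma^-\gamma^+$ whose letters, indexed from the junction, converge to those of $\beta$, and such that $g_{\gamma^-}\to g_\beta$ and $a_{\gamma^+}\to f_\beta$ in measure. By \eqref{eq:CUT} and the continuity of the angles at transversal pairs, $\vartheta^{\gamma^-\gamma^+}\to\vartheta_\beta$ in measure. So Lemma~\ref{lem:INTERF} eventually applies to $\gamma^-\gamma^+$, for any given $\eps$. Lemmas~\ref{lem:STEER} and \ref{lem:TRI} allow us to attach a word steering $P$ to $P'$ in front, and a word steering $Q'$ to $P$ behind.

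We conclude that for every $i\ge1$ there is a word $\sigma$ with $\ell(\sigma;P,P)<2^{-i}$ which contains a block of consecutive letters within distance $1/i$ of $(\beta_{-i},\dots,\beta_i)$.

\noindent{\it Concatenation.}
The set $\KK_r$ is a non-empty subset of a compact metrizable space. Let $\beta^1,\beta^2,\dots$ list a countable dense subset of it, each element appearing infinitely often. Let $\sigma_i$ be the word just constructed for $\beta^i$ and $i$. By Lemma~\ref{lem:TRI} we can choose $k_1,k_2,\dots$ successively so that
\[
 \sigma_{j,i}=\sigma_j0^{k_j}\sigma_{j+1}\cdots0^{k_{i-1}}\sigma_i
 \qquad\text{satisfies}\qquad
 \ell(\sigma_{j,i};P,P)<\sum_{l=j}^i2^{-l}
\]
for all $j\le i$. Each step involves only finitely many conditions. Let $\mu$ be the non-trivial measure with Verblunsky coefficients $\sigma_10^{k_1}\sigma_20^{k_2}\cdots$. Every element of $\KK_r$ is a right limit of $\mu$.

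\noindent{\it The rank.}
Let $n_j$ be the position at which $\sigma_j$ starts. The iterate $f_{n_j}$ is the weak $L^2$ limit of $a_{\sigma_{j,i}}$ as $i\to\infty$, so $\|f_{n_j}P\|_2\le2^{1-j}$ by \eqref{eq:LOSS}. Outside a set of measure at most $4^{1-j}$ we therefore have $\|f_{n_j}(\zeta)P(\zeta)\|<1$, which implies $\rank(\1-f_{n_j}^\dag f_{n_j})\ge r$. By \eqref{eq:MOB} this rank equals $\rank(\1-f^\dag f)=\rank w$ a.e. Letting $j\to\infty$, we get $\rank w\ge r$ a.e.

The sequence of Example~\ref{ex:EXT} is a right limit of $\mu$ and has $\vartheta_\beta=\frac\pi2r$. By part (1) of the theorem, this forces $\rank w\le r$ a.e. Part (1) also shows that $\mu$ has no right limits outside $\KK_r$.
\end{proof}

The remaining assertions of Theorem~\ref{thm:RAKH} now follow from Examples~\ref{ex:ONE} and \ref{ex:EXT}.

\section{Remling's theorem for block Jacobi matrices}
\label{sec:JAC}

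Theorem~\ref{thm:ABS} does not depend on the Schur algorithm, and it applies equally well to self-adjoint problems. Consider a block Jacobi matrix
\[
 (Ju)_n=A_{n-1}^\dag u_{n-1}+B_nu_n+A_nu_{n+1},\qquad n\ge1,\quad u_0=0,
\]
with bounded sequences of $d\times d$ matrices $B_n=B_n^\dag$ and $A_n$ invertible. This includes discrete Schr\"odinger operators on a half-strip. Its right limits are the doubly infinite block Jacobi matrices $\tilde J$ whose coefficients $\tilde A_j,\tilde B_j$ are pointwise limits of $A_{n+j},B_{n+j}$ along a subsequence.

Let $m_+(z)$ and $m_-(z)$ be the diagonal blocks, at the sites $1$ and $0$, of the resolvents $(\tilde J_+-z)^{-1}$ and $(\tilde J_--z)^{-1}$. Here $\tilde J_\pm$ are the restrictions of $\tilde J$ to $j\ge1$ and $j\le0$. The transmission matrix of $\tilde J$ is defined a.e. on the real line by the boundary values
\[
 t=2(\im X)^{1/2}(X+Y)^{-1}(\im Y)^{1/2},
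 \qquad X=\tilde A_0m_+\tilde A_0^\dag,\quad Y=-m_-^{-1}.
\]

\begin{thm} \label{thm:JAC}
{\bf\small [Angle inequality for block Jacobi matrices]}
\newline
Let $r(E)$ be the multiplicity of the absolutely continuous spectrum of $J$. Every right limit of $J$ satisfies $\tr\arcsin|t(E)|\ge\frac\pi2\,r(E)$ for a.e. real $E$.
\end{thm}

\begin{proof}
Set $A_0=\1$. Let $m_n$ be the first diagonal block of the resolvent of $J$ restricted to the sites $j\ge n$, and let $X_n=A_nm_{n+1}A_n^\dag$. Then $r=\rank\im X_0$ a.e., and
\[
 X_{n-1}=L_n[X_n],\qquad L_n[Z]=-A_{n-1}(z-B_n+Z)^{-1}A_{n-1}^\dag.
\]
Define $Y_0=i\1$ and $Y_n=z-B_n-A_{n-1}^\dag Y_{n-1}^{-1}A_{n-1}$. By induction, $\im Y_n>0$ for $\im z\ge0$. We have $L_n[-Y_n]=-Y_{n-1}$, so for real $z$ also $L_n[-Y_n^\dag]=-Y_{n-1}^\dag$.

The map $Z\mapsto\kappa(-iZ)$ identifies $\{\im Z>0\}$ with $\B$ and sends $-Y_0^\dag$ to $0$. For real $z$, it conjugates $L_1\circ\dots\circ L_n$ to a M\"obius map $M_n$. Identify the upper half-plane conformally with $\D$, and put $f=\kappa(-iX_0)$, $f_n=\kappa(-iX_n)$ and $g_n=\kappa(-iY_n)$. The relations above give condition (a) of Theorem~\ref{thm:ABS}.

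Now fix $z$ with $\im z\ge2\sup_n\|A_n\|$. The maps $L_n$ on $\{\im Z\ge0\}$, and the maps $Y_{n-1}\mapsto Y_n$ on $\{\im Y\ge\im z\}$, have uniformly bounded ranges and Lipschitz constant at most $1/4$. The same holds for the recursions of $\tilde J$. Hence $L_1\circ\dots\circ L_n[Z]\to X_0$ for each constant $Z$ with $\im Z>0$. Likewise $X_n\to X$ and $Y_n\to Y$ along the subsequence defining $\tilde J$. By Vitali's theorem, the corresponding Schur functions converge everywhere. Since $\im Y\ge\im z$, conditions (b) and (c) hold. Theorem~\ref{thm:ABS} and Lemma~\ref{lem:TAU}(3) give the result.
\end{proof}

Where $r=d$ the theorem says that $X=-Y^\dag$, which is the reflectionless property obtained in \cite{Re,Ach,CF}.

\section{From matrix measures to arbitrary unitaries}
\label{sec:GEN}

Let $\mathcal C$ be the block CMV matrix of a measure, and let $P_n$ project onto its first $n+1$ blocks. The non-zero singular values of $P_n^\perp\mathcal CP_n$ are those of $\rho_n^R$. So \eqref{eq:RAKH} can be written as
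\[
 \liminf_{n\to\infty}\tr\arcsin|P_n^\perp\mathcal CP_n|\ge\frac\pi2\int\rank w\,dm.
\]
The trace is the sum of the principal angles between the range of $P_n$ and its image under $\mathcal C$. In this form Rakhmanov's theorem needs no band structure, and it becomes an equality when the subspaces are optimized.

\begin{thm} \label{thm:GEN}
{\bf\small [Rakhmanov's theorem for unitary operators]}
\newline
Let $U$ be a unitary operator on a separable Hilbert space $\HH$, and let $r_U\colon\T\to\{0,1,\dots,\infty\}$ be the multiplicity function of its absolutely continuous part. Then
\[
 \inf_{(P_n)}\;\liminf_{n\to\infty}\,\tr\arcsin|P_n^\perp UP_n|=\frac\pi2\int r_U\,dm,
\]
where $(P_n)$ runs over the increasing sequences of finite rank orthogonal projections converging strongly to $\1$.
\end{thm}

This should be compared with Voiculescu's formula \cite{Vo}, which recovers the integrated multiplicity of a self-adjoint operator from the trace norms of its commutators with finite rank positive contractions.

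\begin{proof}
We use the following fact \cite[Lemma 2.1]{CGVWW}. If $\Pi$ projects onto a subspace $V$, the Schur function of the spectral measure of $V$ with respect to $U$ is $\Pi U^\dag(\1-z\Pi^\perp U^\dag)^{-1}\Pi$, acting on $V$.

\noindent{\it Decoupling.}
Fix a sequence $(P_n)$ and an index $n$. The singular value decomposition gives orthonormal bases $(x_j)$ of $UP_n\HH$ and $(y_j)$ of $P_n\HH$ with $\langle x_j|y_l\rangle=\delta_{jl}\cos\theta_j$. Here $\sin\theta_j$ are the singular values of $P_n^\perp UP_n$. The planes spanned by $x_j,y_j$ with $\theta_j>0$ are mutually orthogonal. In each of them, the rotation taking $x_j$ to $y_j$ has a unit eigenvector $p_j$ with eigenvalue $e^{i\theta_j}$. Put
\[
 K=K_n=\sum_j\theta_j\,p_jp_j^\dag,\qquad U_n=e^{2iK}U.
\]
Then $\tr K=\tr\arcsin|P_n^\perp UP_n|$. Moreover $e^{2iK}x_j=e^{i\theta_j}y_j$, so $P_n\HH$ reduces $U_n$. On the $j$-th plane $(P_n-UP_nU^\dag)^2=\sin^2\theta_j$, whence $K^2\le\frac{\pi^2}4(P_n-UP_nU^\dag)^2$. It follows that $K_n\to0$ and $U_n^\dag\to U^\dag$ strongly.

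Fix $k$, and let $\Pi=P_k$ and $V=\Pi\HH$. We use the notation of Section~\ref{sec:NEC} with $d=\dim V$. For $n\ge k$, let $f$ and $v_n$ be the Schur functions of $V$ with respect to $U$ and $U_n$. Then $v_n\to f$. Also, $v_n$ is unitary a.e. on $\T$, because its measure is finitely supported.

\noindent{\it Lower bound.}
For a contraction $T$ on $\HH$ and $z\in\D$, let $F$ be the compression of $(\1+zT)(\1-zT)^{-1}$ to the range of $K$. Then
\[
\begin{aligned}
 e^{i\tr K}\det\big[(\1-zTe^{-2iK})(\1-zT)^{-1}\big]
 &=e^{i\tr K}\det\big[\1+\tfrac12(\1-e^{-2iK})(F-\1)\big]\\
 &=\det(\sin K)\det(\cot K+iF),
\end{aligned}
\]
where the determinants on the right are taken on the range of $K$. Since $\re F>0$, the eigenvalues of $\cot K+iF$ lie in the upper half-plane. The sum $\xi_T(z)$ of their arguments is therefore a bounded non-negative harmonic function, and $\xi_T(0)=\tr K$. It is a version of Krein's spectral shift function.

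For a strict contraction $y$ on $V$, let $T_y=(\Pi^\perp+y^\dag\Pi)U^\dag$. The formula for $f$ gives
\[
 \det\big[(\1-zT_y)(\1-zT_0)^{-1}\big]=\det(\1-zy^\dag f).
\]
The same identity holds with $T_y$, $T_0$, $f$ replaced by $T_ye^{-2iK}$, $T_0e^{-2iK}$, $v_n$. Multiplying determinants, and fixing the branch at $z=0$, we get
\[
 0\le\xi_{T_y}=\xi_{T_0}+\omega(zv_n,y)-\omega(zf,y)\qquad\text{in }\D.
\]
At almost every $\zeta\in\T$ the functions $\xi_{T_0}$, $f$, $v_n$ have radial limits, and there $\xi_{T_0}\ge\omega(y,\zeta v_n)-\omega(y,\zeta f)$ holds for all $y$. The choice $y=\eta\zeta v_n(\zeta)$, with $\eta\in\D$, gives $\xi_{T_0}\ge R_\eta(v_n,f)$. Hence
\[
 \tr K_n=\int\xi_{T_0}\,dm\ge\int R_\eta(v_n,f)\,dm.
\]
Lemma~\ref{lem:RANK} yields $\liminf_n\tr K_n\ge\frac\pi2\int\rank(\1-f^\dag f)\,dm$. The integrand is the rank of the weight of the spectral measure of $P_k\HH$, which increases to $r_U$ a.e. as $k\to\infty$. This proves the lower bound.

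\noindent{\it Upper bound.}
We may assume $\int r_U\,dm<\infty$. Let $\eps>0$. Decompose $U$ into cyclic parts, and cover a carrier of minimal Lebesgue measure of each scalar spectral measure by disjoint proper arcs of almost the same total measure. This represents $U$ as a countable direct sum of multiplication operators on spaces $L^2_{\nu_i}$. Each $\nu_i$ is a scalar probability measure carried by an arc $I_i$, and $\sum_im(I_i)\le\int r_U\,dm+\eps$.

If $\nu_i$ has finite support, the identity on $L^2_{\nu_i}$ has finite rank and contributes no angle. Otherwise, the projection onto the first $n+1$ elements of the CMV basis contributes $\arcsin\rho_n$, where $\rho_n=(1-|\alpha_n(\nu_i)|^2)^{1/2}$. The product $\rho_0\cdots\rho_{n-1}$ is the least $L^2_{\nu_i}$ norm of a monic polynomial of degree $n$. Comparison with the Chebyshev polynomials of the arc gives
\[
 \liminf_{n\to\infty}\rho_n\le\operatorname{cap}(\overline{I_i})=\sin\Big(\frac\pi2\,m(I_i)\Big).
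\]
So the $i$-th summand is exhausted by increasing projections which contribute at most $\frac\pi2m(I_i)+2^{-i}\eps$. Let $P_n$ be the direct sum of the $n$-th such projections over $i\le n$. Letting $\eps\to0$ proves the upper bound.
\end{proof}

\begin{rem}
Let $H$ be a bounded self-adjoint operator with absolutely continuous multiplicity $r_H$, and let $U=e^{isH}$ with $s>0$. For a finite rank projection $P$ we have $\|P^\perp UP\|\le s\|H\|$ and, in trace norm,
\[
 \|P^\perp UP\|_1=\tfrac12\|[U,P]\|_1\le\tfrac s2\|[H,P]\|_1=s\|P^\perp HP\|_1.
\]
Since $\int r_U\,dm=\frac s{2\pi}\int r_H\,dE$, letting $s\to0$ in Theorem~\ref{thm:GEN} gives
\[
 \int r_H(E)\,dE\le4\liminf_{n\to\infty}\|P_n^\perp HP_n\|_1
\]
for every sequence $(P_n)$ as in that theorem. The free Jacobi matrix shows that the constant $4$ is optimal. For scalar Jacobi matrices, inequalities of this kind go back to Deift and Simon \cite{DS}; see also \cite{Re2}.
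\end{rem}

\end{document}
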